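\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\G}{\mathcal G}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Quasi Ornstein--Uhlenbeck processes with non-integrable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A necessary and sufficient condition is given for the Langevin equation driven by an arbitrary measurable noise with stationary increments to have a stationary solution. The question of Barndorff-Nielsen and Basse-O'Connor whether finite logarithmic moments of the noise suffice is answered in the negative. In fact, no bound on the tails that is weaker than a finite mean suffices, even for smooth noise, whereas a logarithmic moment of the local $L^1$ norm of the path does. The sets of mean reversion parameters for which a given noise admits a stationary solution are shown to be exactly the $F_{\sigma\delta}$ sets, and exactly the $F_\sigma$ sets in the ergodic case. As an application, the range of existence of the stable fractional Ornstein--Uhlenbeck process is determined.
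\end{abstract}

\section{Introduction}

The subject of this paper is the existence of stationary solutions to the Langevin equation $\mathrm dX_t=-\lambda X_t\dd t+\mathrm dN_t$, where $\lambda>0$ and $N$ has stationary increments. Barndorff-Nielsen and Basse-O'Connor \cite{BB} call such solutions quasi Ornstein--Uhlenbeck (QOU) processes. Their main result, \cite{BB}, Theorem~2.1, says that if $N$ is measurable and has finite first moments, then
\begin{equation}\label{formula}
X_t=N_t-\lambda\e^{-\lambda t}\int_{-\infty}^t\e^{\lambda s}N_s\dd s,\qquad t\in\R,
\end{equation}
is a QOU process, and that it is unique in law. For L\'evy noise a finite logarithmic moment is the exact condition, and \cite{BB}, Remark~2.2, asks whether logarithmic moments are enough in general.

The closest later work is Viitasaari \cite{V}; see also Voutilainen \textit{et al.} \cite{VVITT,VIV}. For continuous noise, these papers characterize existence by the convergence of $\int_{-\infty}^0\e^{\lambda s}\dd N_s$. As a partial answer to the question above, \cite{V} also states that bounded logarithmic moments of order $2+\delta$ imply this convergence.

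We settle the existence problem with no assumption on the moments or the paths of $N$. A QOU process exists if and only if $N$ has locally integrable paths and $\int_{-T}^0\e^{\lambda s}\dd N_s$ is tight along \emph{some} sequence $T\to\infty$. The answer to the question in \cite{BB} is no: given any distribution on $[0,\infty)$ with infinite mean, there is a smooth noise for which every $|N_t|$ is stochastically dominated by that distribution and no QOU process exists. This also shows that the logarithmic condition in \cite{V} needs to be amended; see Remark~\ref{remV}. A correct logarithmic condition is $\E[\log^+\int_0^1|N_s|\dd s]<\infty$.

The counterexample is one case of a classification. For L\'evy noise and for integrable noise, existence does not depend on $\lambda$. In general it does, and we determine all sets of parameters that can occur. A smooth ergodic noise with finite moments of every order $p<1$ may, for instance, drive a QOU process precisely when $\lambda$ is rational.

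The paper is organized as follows. Section~\ref{sec2} contains the existence criterion and a criterion for the validity of \eqref{formula}. The classification and the counterexamples are in Section~\ref{sec3}. Section~\ref{sec4} treats self-similar noise and, in particular, linear fractional stable motions. Two auxiliary facts are proved in the Appendix.

\section{Langevin equations with general noise}\label{sec2}

By a \emph{noise} we mean a measurable process $N=(N_t)_{t\in\R}$ with stationary increments and $N_0=0$. A QOU process driven by $N$ with parameter $\lambda>0$ is a measurable stationary process $X$ with locally integrable paths such that, for each $t\in\R$,
\begin{equation}\label{langevin}
X_t=X_0-\lambda\int_0^tX_s\dd s+N_t\qquad\text{a.s.}
\end{equation}
Properties of paths are understood to hold almost surely. We allow $X$ to be defined on an extension of the probability space, and we do not assume it to be jointly stationary with the increments of $N$. Let $\Lambda(N)$ be the set of $\lambda>0$ for which a QOU process exists.

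Let $\G$ be the completed $\sigma$-field generated by $N$. Any $\G$-measurable random variable can be written $\xi=F(N)$ a.s., with $F$ measurable for the product $\sigma$-field, and we put $\theta_h\xi=F(N_{h+\cdot}-N_h)$. The operators $\theta_h$, $h\in\R$, form a group. They preserve joint distributions, commute with limits in probability and are unitary on $L^2(\G)$. A variable or an event is \emph{invariant} if it is fixed by all $\theta_h$, and $N$ is \emph{ergodic} if all invariant events are trivial. We say that $N$ has \emph{$m$-dependent increments} if its increments on $(-\infty,t]$ are independent of those on $[t+m,\infty)$ for all $t$.

When $N$ has locally integrable paths, we define $\int_s^t\e^{-\lambda(t-u)}\dd N_u$ by partial integration, that is, as
\[
J(s,t)=N_t-\e^{-\lambda(t-s)}N_s-\lambda\int_s^t\e^{-\lambda(t-u)}N_u\dd u,\qquad s,t\in\R,
\]
and we write $I_T=J(-T,0)$ for $T>0$. Adding a constant to the path of $N$ does not change $J$. Hence Lemma~\ref{A1} and a direct calculation give
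\begin{equation}\label{cocycle}
\theta_hJ(s,t)=J(s+h,t+h),\qquad J(r,t)=J(s,t)+\e^{-\lambda(t-s)}J(r,s).
\end{equation}

\subsection{A criterion for existence}

\begin{theorem}\label{main}
Let $N$ be a noise and let $\lambda>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a QOU process $X$ driven by $N$ with parameter $\lambda$.
\item[(b)] $N$ has locally integrable paths and $I_T$ converges in probability as $T\to\infty$.
\item[(c)] $N$ has locally integrable paths and $(I_{T_n})_{n\ge1}$ is tight for some sequence $T_n\to\infty$.
\end{enumerate}
In this case the family $(I_T)_{T>0}$ is tight, and
\begin{equation}\label{limit}
X_t=\lim_{s\to-\infty}J(s,t)\quad\text{in probability},\qquad X_t=\theta_tX_0,\qquad t\in\R.
\end{equation}
In particular, $X$ is unique up to modification and jointly stationary with the increments of $N$.
\end{theorem}

The substance of the theorem is the implication from (c). It rests on the following dichotomy, which shows that an ergodic noise with locally integrable paths drives a QOU process unless $|I_T|\to\infty$ in probability.

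\begin{proposition}\label{dich}
Let $N$ be a noise with locally integrable paths and let $\lambda>0$. There is an invariant event $\Omega_\lambda$ such that, as $T\to\infty$, $I_T$ converges in probability on $\Omega_\lambda$ and $|I_T|\to\infty$ in probability on $\Omega_\lambda^c$.
\end{proposition}

\begin{proof}
By \eqref{cocycle}, $I_{T+t}$ equals both $I_t+\e^{-\lambda t}\theta_{-t}I_T$ and $I_T+\e^{-\lambda T}\theta_{-T}I_t$. Thus
\begin{equation}\label{key}
I_T=I_t+\e^{-\lambda t}\theta_{-t}I_T-R_{T,t},\qquad R_{T,t}=\e^{-\lambda T}\theta_{-T}I_t,
\end{equation}
and $R_{T,t}\to0$ in probability as $T\to\infty$ with $t>0$ fixed.

Every sequence tending to infinity has a subsequence $(T_n)$ along which, for each integer $M\ge1$, the indicators $\chi_{n,M}=1_{\{|I_{T_n}|\le M\}}$ converge weakly in $L^2(\G)$ to a limit $\gamma_M$. Fix such a subsequence. Then $0\le\gamma_M\uparrow\gamma\le1$ for some $\gamma$, and $\theta_{-t}\chi_{n,M}\to\theta_{-t}\gamma_M$ weakly. We use the following observation twice. If uniformly bounded variables $\xi_n,\zeta_n$ converge weakly to $\xi,\zeta$, and $\P(C\cap\{\xi_n>\zeta_n\})\to0$, then $\xi\le\zeta$ a.s.\ on $C$. To see this, test against the indicator of $C\cap\{\xi>\zeta\}$.

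\emph{Step 1: $\gamma$ is invariant.} Let $t>0$ and let $K\ge1$ be an integer. By \eqref{key},
\begin{equation}\label{incl}
\theta_{-t}\chi_{n,M}\le\chi_{n,K+M+1}\qquad\text{on }\{|I_t|\le K,\ |R_{T_n,t}|\le1\}.
\end{equation}
Hence $\theta_{-t}\gamma_M\le\gamma$ on $\{|I_t|\le K\}$. Letting $K,M\to\infty$, we get $\theta_{-t}\gamma\le\gamma$ a.s. The two sides have the same mean, so they are equal.

\emph{Step 2: $I_T$ converges in probability on $\{\gamma>0\}$.} Fix $s,t>0$ and $M$, and put
\[
C=\{|I_t-I_s|>M(\e^{-\lambda s}+\e^{-\lambda t})\}.
\]
If $\theta_{-s}\chi_{n,M}=\theta_{-t}\chi_{n,M}=1$, then \eqref{key}, applied to $s$ and to $t$, gives
\[
|I_t-I_s|\le M(\e^{-\lambda s}+\e^{-\lambda t})+|R_{T_n,s}|+|R_{T_n,t}|.
\]
The probability that $C$ occurs and both indicators equal one therefore tends to zero. Together with \eqref{incl}, this shows that on $C\cap\{|I_s|\vee|I_t|\le K\}$ we have
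\[
\theta_{-s}\chi_{n,M}+\theta_{-t}\chi_{n,M}\le\chi_{n,K+M+1}
\]
outside an event whose probability tends to zero. Letting $n\to\infty$ and then $K\to\infty$, we obtain $\theta_{-s}\gamma_M+\theta_{-t}\gamma_M\le\gamma$ on $C$. On $C$, one of the two summands is thus at most $\gamma/2$. Since $\gamma$ is invariant,
\[
\P(C\cap\{\gamma>0\})\le2\P(\gamma>0,\ \gamma_M\le\gamma/2).
\]
The right-hand side is free of $s$ and $t$, and it tends to zero as $M\to\infty$. Choosing first $M$ and then $s,t$ large, we see that $I_T$ is Cauchy in probability on $\{\gamma>0\}$.

\emph{Step 3.} The events in $\G$ on which $I_T$ converges in probability are stable under countable unions, so there is an a.s.\ largest one, $\Omega_\lambda$. By Step~2, $\gamma=0$ on $\Omega_\lambda^c$. By tightness on $\Omega_\lambda$, we have $\E[\gamma_M;\Omega_\lambda]\to\P(\Omega_\lambda)$. Hence $\gamma=1_{\Omega_\lambda}$, and $\Omega_\lambda$ is invariant by Step~1. Finally,
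\[
\P(\{|I_{T_n}|\le M\}\cap\Omega_\lambda^c)\to\E[\gamma_M;\Omega_\lambda^c]=0 .
\]
Since $(T_n)$ was extracted from an arbitrary sequence, $|I_T|\to\infty$ in probability on $\Omega_\lambda^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). By Fubini's theorem, almost surely \eqref{langevin} holds for almost all $t$. Thus $N$ has locally integrable paths, and $A_t=\int_0^tX_s\dd s$ satisfies $A'=X_0-\lambda A+N$ almost everywhere. It follows that $A_t=\int_0^t\e^{-\lambda(t-u)}(X_0+N_u)\dd u$, and \eqref{langevin} becomes
\begin{equation}\label{voc}
X_t=\e^{-\lambda t}X_0+J(0,t).
\end{equation}
By \eqref{cocycle}, $J(s,t)=X_t-\e^{-\lambda(t-s)}X_s$ a.s. As the law of $X_s$ does not depend on $s$, this gives (b), the tightness of $(I_T)_{T>0}$ and the first part of \eqref{limit}. The second part follows from the first, since $J(s,t)=\theta_tJ(s-t,0)$.

Assume (b). Let $X_0$ be the limit of $I_T$ and define $X$ by \eqref{voc}. Reversing the calculation above shows that \eqref{langevin} holds, even for all $t$ outside a single null set. As $s\to-\infty$,
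\[
\theta_tJ(s-t,0)=J(s,t)=J(0,t)+\e^{-\lambda t}J(s,0)\to X_t
\]
in probability. Hence $X_t=\theta_tX_0$ a.s., and $X$ is stationary.

Clearly (b) implies (c). Under (c), Proposition~\ref{dich} forces $\P(\Omega_\lambda)=1$, which is (b).
\end{proof}

For continuous noise, the equivalence of (a) and (b) is essentially \cite{V}, Corollary~3.1. Tightness criteria have a long history in related problems; see Khasminskii \cite{Kh}, Chapter~2, for stationary solutions of random differential equations, and Moore and Schmidt \cite{MS} for coboundaries. A point of (c) is that a single sequence of times is enough. Proposition~\ref{dich} is an analogue, for dependent noise, of the dichotomy for perpetuities with i.i.d.\ coefficients in Goldie and Maller \cite{GM}.

The next result determines when the solution has moments. Its first part is obtained by the standard argument of Brandt \cite{Br}.

\begin{corollary}\label{mom}
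Let $N$ be a noise with locally integrable paths and let $\lambda>0$. If $\E[\log^+|I_1|]<\infty$, then $\lambda\in\Lambda(N)$. For each $p>0$, a QOU process with finite $p$ moments exists if and only if $\E[|I_1|^p]<\infty$, and it is then continuous in $L^p$.
\end{corollary}

\begin{proof}
By \eqref{cocycle}, $I_n=\sum_{k=0}^{n-1}\e^{-\lambda k}\theta_{-k}I_1$. If $\E[\log^+|I_1|]<\infty$, this series converges a.s.\ by the Borel--Cantelli lemma, so (c) holds. If $I_1\in L^p$, the series also converges in $L^p$, and hence $X_0\in L^p$. The converse follows from $I_1=X_0-\e^{-\lambda}X_{-1}$. For the continuity we use \cite{BB}, Corollary~A.3: a measurable process with stationary increments and finite $p$ moments, $p\ge0$, is continuous in $L^p$.
\end{proof}

If $N$ has finite $p$ moments with $p\ge1$, then $\|N_t\|_p$ is locally bounded by the result just quoted, so $I_1\in L^p$. We thus recover the existence and moment statements of \cite{BB}, Theorem~2.1.

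\subsection{The pathwise formula and logarithmic moments}

We now ask when the integral in \eqref{formula} exists as a Lebesgue integral. Put
\[
V=\int_0^1\!\!\int_0^1|N_s-N_u|\dd s\dd u,\qquad V_k=\theta_{-k/2}V,\quad k\ge0 .
\]

\begin{theorem}\label{path}
For a noise $N$ with locally integrable paths, the following are equivalent.
\begin{enumerate}
\item[(a)] $\int_{-\infty}^0\e^{\lambda s}|N_s|\dd s<\infty$ a.s.\ for some $\lambda>0$.
\item[(b)] $\int_{-\infty}^0\e^{\lambda s}|N_s|\dd s<\infty$ a.s.\ for all $\lambda>0$.
\item[(c)] $k^{-1}\log^+V_k\to0$ a.s.\ as $k\to\infty$.
\end{enumerate}
Under these conditions, $\Lambda(N)=(0,\infty)$ and the QOU process is given by \eqref{formula}. They hold if $\E[\log^+V]<\infty$, and in particular if
\begin{equation}\label{logL1}
\E\Big[\log^+\int_0^1|N_s|\dd s\Big]<\infty .
\end{equation}
If $N$ has $m$-dependent increments for some $m$, they are equivalent to $\E[\log^+V]<\infty$.
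\end{theorem}

\begin{remark}
For a L\'evy process, $\E[\log^+|N_1|]<\infty$ implies $\E[\log^+\sup_{t\le1,\,t\ge0}|N_t|]<\infty$; see Sato \cite{Sa}, Theorem~25.18. Condition \eqref{logL1} therefore reduces to the necessary and sufficient condition of Wolfe \cite{W} and Sato and Yamazato \cite{SY}. For a noise $N_t=\int_0^t\sigma_s\dd B_s$ with predictable volatility, stopping and Doob's inequality give
\[
\P\Big(\sup_{0\le t\le1}|N_t|>x\Big)\le\P\Big(\int_0^1\sigma_s^2\dd s>x\Big)+\frac1x .
\]
Hence the assumption $\sigma_0\in L^2$ in \cite{BB}, Corollary~2.3, can be weakened to $\E[\log^+\int_0^1\sigma_s^2\dd s]<\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{path}]
Let $\Delta_k=[-k/2,1-k/2]$, $a_k=\int_{\Delta_k}|N_s|\dd s$ and $m_k=\int_{\Delta_k}N_s\dd s$. By Lemma~\ref{A1}, $V_k=\int_{\Delta_k}\int_{\Delta_k}|N_s-N_u|\dd s\dd u$, so $\int_{\Delta_k}|N_s-m_k|\dd s\le V_k\le2a_k$. Integrating $|m_k-m_{k+1}|\le|N_s-m_k|+|N_s-m_{k+1}|$ over $\Delta_k\cap\Delta_{k+1}$ gives $|m_k-m_{k+1}|\le2(V_k+V_{k+1})$. Therefore
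\[
V_k/2\le a_k\le|m_0|+5\sum_{j=0}^kV_j .
\]
The upper bound shows that (c) implies (b), and (b) trivially implies (a).

Under (a), the lower bound gives $\sup_k\e^{-\lambda k/2}V_k<\infty$ a.s. Hence
\[
W_n=\sup_{j\ge0}\,(\log^+V_{n+j}-\lambda j/2)
\]
is a finite stationary sequence, with $W_n\ge\log^+V_n$ and $W_{n+1}-W_n\le\lambda/2$. Now (c) follows from Lemma~\ref{A2}.

Suppose next only that $X_0=-\lambda\lim_{T\to\infty}\int_{-T}^0\e^{\lambda u}N_u\dd u$ exists a.s., as it does under (b). Then
\begin{equation}\label{improper}
\theta_tX_0=\lim_{T\to\infty}\lambda\int_{-T}^0\e^{\lambda u}(N_t-N_{t+u})\dd u=\e^{-\lambda t}X_0+J(0,t).
\end{equation}
The last expression is the right-hand side of \eqref{formula}. It is stationary by \eqref{improper}, and it solves \eqref{langevin} because it has the form \eqref{voc}.

If $\E[\log^+V]<\infty$, then (c) holds by the Borel--Cantelli lemma; note also that $V\le2a_0$. If the increments are $m$-dependent and $l\ge2m+2$ is an integer, then $(V_{lk})_{k\ge0}$ is i.i.d., and (c) implies $\E[\log^+V]<\infty$ by the second Borel--Cantelli lemma.
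\end{proof}

The step from (a) to (c) is an instance of the zero--infinity law of Tanny \cite{T}.

\section{The set of admissible parameters}\label{sec3}

Recall that an $F_\sigma$ set is a countable union of closed sets, and that an $F_{\sigma\delta}$ set is a countable intersection of $F_\sigma$ sets.

\begin{theorem}\label{class}
Let $D\subseteq(0,\infty)$.
\begin{enumerate}
\item[(i)] $D=\Lambda(N)$ for some noise $N$ if and only if $D$ is an $F_{\sigma\delta}$ set.
\item[(ii)] $D=\Lambda(N)$ for some ergodic noise $N$ if and only if $D$ is an $F_\sigma$ set.
\end{enumerate}
Let $\eta\ge0$ be any random variable with $\E[\eta]=\infty$. In both (i) and (ii), $N$ can be chosen with $C^\infty$ paths and with
\begin{equation}\label{dom}
\P(|N_t|>x)\le\P(\eta>x)\qquad\text{for all }t\in\R,\ x\ge0 .
\end{equation}
In (ii), $N$ can alternatively be chosen infinitely divisible, with $C^\infty$ paths, $1$-dependent increments and $\sup_{t\in\R}\E[|N_t|^p]<\infty$ for all $p\in(0,1)$.
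\end{theorem}

The case $D=\emptyset$ answers the question in \cite{BB}. It also shows that the integrability assumption made there is optimal among moment conditions.

\begin{corollary}\label{phi}
Let $\phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing. If $\liminf_{x\to\infty}\phi(x)/x>0$, then every noise with $\E[\phi(|N_t|)]<\infty$ for all $t$ has $\Lambda(N)=(0,\infty)$. Otherwise, there is an ergodic noise with $C^\infty$ paths such that $\sup_t\E[\phi(|N_t|)]<\infty$ and $\Lambda(N)=\emptyset$.
\end{corollary}

\begin{proof}
In the first case $N$ has finite first moments. In the second, choose increasing $x_n\ge2^n$ with $\phi(x_n)\le2^{-n}x_n$, $n\ge1$. Let $\eta$ take the value $x_n$ with probability $1/x_n$, and the value $0$ with the remaining probability. Then $\E[\eta]=\infty$ and $\E[\phi(\eta)]\le\phi(0)+1$, and Theorem~\ref{class} applies.
\end{proof}

\begin{remark}\label{remV}
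Theorem~2.2 of \cite{V} (we refer to the arXiv version) states that, for continuous noise, $\sup_{t\in[0,1]}\E[(\log^+|N_t|)^{2+\delta}]<\infty$ implies the convergence of $\int_{-\infty}^0\e^{\lambda s}\dd N_s$, and hence the existence of a QOU process. By Corollary~\ref{phi} this does not hold as stated. The proof there controls $N$ at integer times, and the hypothesis does not allow the passage to real times. With the supremum inside the expectation the statement is true, and it is a special case of Theorem~\ref{path}.

The mode of convergence also matters. If $\int_{-\infty}^0\e^{\lambda s}N_s\dd s$ converges a.s.\ as an improper integral, then by partial integration it does so for all larger parameters, and \eqref{improper} gives $[\lambda,\infty)\subseteq\Lambda(N)$. Taking $D=\{1\}$, we obtain a QOU process for which \eqref{formula} does not converge a.s., even as an improper integral. The criteria in \cite{V,VVITT} must thus be read with convergence in probability, as is done in \cite{VIV}.
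\end{remark}

The noises in Theorem~\ref{class} consist of independent pulses. Each pulse is a finite combination of narrow spikes, so that it contributes little to the tails of $N_t$, while its effect on the solution is governed by its Laplace transform. That a zero of a transfer function can remove the need for a logarithmic moment is known for ARMA equations; see Brockwell and Lindner \cite{BL}. Here we prescribe the whole transform, up to a small error. We write $\hat g(\lambda)=\int\e^{\lambda t}g(t)\dd t$.

\begin{lemma}\label{pulse}
Let $\eta\ge0$ have infinite mean, and let $F$ be a continuous real function on $[a,b]\subseteq(0,\infty)$. There is a function $g\in C_c^\infty((0,1))$ such that
\[
\sup_{\lambda\in[a,b]}|\hat g(\lambda)-F(\lambda)|\le\tfrac12\qquad\text{and}\qquad\Leb\{|g|>x\}\le\tfrac12\P(\eta>2x),\quad x\ge0 .
\]
\end{lemma}

\begin{proof}
Suppose that a finite signed measure $\mu$ on $[a,b]$ satisfies $\int\e^{\lambda t}\mu(\mathrm d\lambda)=0$ for $t\in(0,1)$. By analyticity this holds for all $t$, so all moments of $\mu$ vanish and $\mu=0$. By the Hahn--Banach theorem there are thus $m\ge1$, distinct $t_1,\dots,t_m\in(0,1)$ and real $c_1,\dots,c_m$ such that $|F(\lambda)-\sum_jc_j\e^{\lambda t_j}|\le1/4$ on $[a,b]$. Choose $w>0$ so small that the intervals $(t_j,t_j+w)$ are disjoint subsets of $(0,1)$ and
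\[
(\e^{bw}-1)\e^b\sum_j|c_j|\le\tfrac14 .
\]

For $t>0$ let $q(t)=\inf\{x\ge0:\P(\eta>2x)\le2mt\}$. The function $q$ is finite and non-increasing, it vanishes for $t\ge1/(2m)$, and $\Leb\{q>x\}=\P(\eta>2x)/(2m)$. Since $\E[\eta]=\infty$, it follows that $\int_0^wq(t)\dd t=\infty$. Convolve $q(\cdot+\delta)1_{(2\delta,w-2\delta)}$ with a smooth probability density supported in $[-\delta,\delta]$. For small $\delta>0$ this gives $\beta\in C_c^\infty((0,w))$ with $0\le\beta\le q$ and $B:=\int\beta(t)\dd t>\max_j|c_j|$. Put
\[
g(t)=\sum_{j=1}^m\frac{c_j}{B}\,\beta(t-t_j).
\]
The summands have disjoint supports, so $\Leb\{|g|>x\}\le m\Leb\{q>x\}$, which is the second estimate. The first holds because $\hat g(\lambda)=B^{-1}\hat\beta(\lambda)\sum_jc_j\e^{\lambda t_j}$ and $1\le B^{-1}\hat\beta(\lambda)\le\e^{bw}$.
\end{proof}

Let $g_1,g_2,\ldots\in C_c^\infty((0,1))$. Take independent variables $\varepsilon_i,\kappa_i$, $i\in\mathbb Z$, with $\P(\varepsilon_i=\pm1)=1/2$ and $\P(\kappa_i=k)=2^{-k}$, $k\ge1$. Independently of these, let $\cdots<\tau_{-1}<0\le\tau_0<\cdots$ be either the points $\tau_i=i+U$, with $U$ uniform on $[0,1)$, or the points of a Poisson process of rate one. We call these the lattice case and the Poisson case. Set
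\begin{equation}\label{shot}
Y_t=\sum_{i\in\mathbb Z}\varepsilon_ig_{\kappa_i}(t-\tau_i),\qquad N_t=Y_t-Y_0 .
\end{equation}
The sum is locally finite, so the paths are $C^\infty$. The marked point process is stationary and ergodic, being a suspension of an i.i.d.\ sequence or a Poisson process. Hence $Y$ is stationary and $N$ is an ergodic noise.

\begin{lemma}\label{shotlemma}
For $N$ given by \eqref{shot}, in either case,
\[
\Lambda(N)=\Big\{\lambda>0:\sum_{k\ge1}2^{-k}\log^+|\hat g_k(\lambda)|<\infty\Big\}.
\]
\end{lemma}

\begin{proof}
We have $I_T=Y_0-\e^{-\lambda T}Y_{-T}-\lambda\int_{-T}^0\e^{\lambda s}Y_s\dd s$. Put
\[
S_T=\sum_{-T\le\tau_i<0}\varepsilon_i\e^{\lambda\tau_i}\hat g_{\kappa_i}(\lambda),\qquad Q_t=\sum_{t-1<\tau_i<t}\|g_{\kappa_i}\|_{L^1}.
\]
Only pulses that straddle $0$ or $-T$ contribute to the difference between $\int_{-T}^0\e^{\lambda s}Y_s\dd s$ and $S_T$, which is therefore at most $\e^\lambda(Q_0+Q_{-T})$ in absolute value. Since $Y$ and $Q$ are stationary, $(I_T+\lambda S_T)_{T>0}$ is tight. By Theorem~\ref{main}, $\lambda\in\Lambda(N)$ if and only if $(S_T)_{T>0}$ is tight.

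The variables $\ell_i=\log^+|\hat g_{\kappa_{-i}}(\lambda)|$, $i\ge1$, are i.i.d., their mean is the series in the statement, and $\tau_{-i}/i\to-1$ a.s. If the mean is finite, then $\ell_i/i\to0$ a.s., so $\sup_T|S_T|<\infty$ a.s. If it is infinite, then $\limsup_i\ell_i/i=\infty$ a.s., so the largest absolute value $M_T$ of a term of $S_T$ tends to infinity a.s. Conditioning on everything except the sign of that term gives $\P(|S_T|\ge M_T)\ge1/2$. Hence $(S_T)$ is not tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
\emph{Necessity.} We may assume that $N$ has locally integrable paths, since otherwise $\Lambda(N)=\emptyset$. Write $I_T^\lambda$ to show the dependence on $\lambda$. As $\lambda\mapsto I_T^\lambda$ is continuous, Fatou's lemma shows that
\[
C(M,\epsilon)=\{\lambda>0:\P(|I_T^\lambda|>M)\le\epsilon\text{ for all }T>0\}
\]
is closed in $(0,\infty)$. By Theorem~\ref{main}, $\Lambda(N)=\bigcap_{k\ge1}\bigcup_{M\ge1}C(M,1/k)$. If $N$ is ergodic, Proposition~\ref{dich} gives $\Lambda(N)=\bigcup_{M\ge1}C(M,1/2)$.

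\emph{Sufficiency in (ii).} Write $D=\bigcup_{n\ge1}D_n$, where the sets $D_n$ are increasing and closed in $(0,\infty)$. With the convention $\operatorname{dist}(\lambda,\emptyset)=\infty$, let $F_0=0$ and
\[
F_k(\lambda)=\sum_{n=1}^k\min\{1,k\operatorname{dist}(\lambda,D_n)\},\qquad k\ge1 .
\]
These continuous functions increase to the number of $n$ with $\lambda\notin D_n$. Hence $u_k=F_k-F_{k-1}$ is continuous and non-negative, and $\sum_ku_k(\lambda)<\infty$ exactly when $\lambda\in D$.

Let $g_k$ be given by Lemma~\ref{pulse}, applied to the function $\exp(2^ku_k)\ge1$ on $[1/k,k]$. For each $\lambda>0$ and all $k\ge\lambda\vee\lambda^{-1}$,
\[
\big|2^{-k}\log^+|\hat g_k(\lambda)|-u_k(\lambda)\big|\le2^{-k}\log2 .
\]
By Lemma~\ref{shotlemma}, the noise \eqref{shot} satisfies $\Lambda(N)=D$.

In the lattice case $|Y_0|=|g_{\kappa_{-1}}(1-U)|$, so $\P(|Y_0|>x)\le\frac12\P(\eta>2x)$. Since $\P(|N_t|>x)\le2\P(|Y_0|>x/2)$, we obtain \eqref{dom}.

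In the Poisson case $N$ is infinitely divisible. Its increments on $(-\infty,t]$ and on $[t+1,\infty)$ depend on the marked points to the left and to the right of $t$, respectively, so they are independent. For $p\in(0,1)$, subadditivity of $x\mapsto x^p$ gives
\[
\E[|N_t|^p]\le2\E[|Y_0|^p]\le2\sum_k2^{-k}\int|g_k(s)|^p\dd s\le\E[\eta^p].
\]
This is finite for all such $p$ if we take $\P(\eta>x)=1/x$, $x\ge1$.

\emph{Sufficiency in (i).} Let $D=\bigcap_{j\ge1}D^{(j)}$ with each $D^{(j)}$ an $F_\sigma$ set. Choose smooth noises $N^{(j)}$ satisfying \eqref{dom} and $\Lambda(N^{(j)})=D^{(j)}$. Put $N=N^{(\nu)}$, where $\nu$ is independent of these noises and $\P(\nu=j)=2^{-j}$. Then $N$ is a smooth noise satisfying \eqref{dom}. The law of $I_T^\lambda$ is a mixture, with fixed positive weights, of the corresponding laws for the $N^{(j)}$. These mixtures form a tight family if and only if the laws for each $j$ do. By Theorem~\ref{main}, $\Lambda(N)=D$.
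\end{proof}

\section{Self-similar noise}\label{sec4}

A noise is self-similar with index $H>0$ if $(N_{at})_{t\in\R}$ and $(a^HN_t)_{t\in\R}$ have the same finite-dimensional distributions for all $a>0$. For such a noise, only the local condition in Theorem~\ref{main} remains.

\begin{theorem}\label{ss}
Let $N$ be a self-similar noise and let $\lambda>0$. A QOU process driven by $N$ with parameter $\lambda$ exists if and only if $N$ has locally integrable paths. It is then given by \eqref{formula}, with a Lebesgue integral.
\end{theorem}

\begin{proof}
Necessity is part of Theorem~\ref{main}. Conversely, if the paths are locally integrable, then by Lemma~\ref{A1} the sequence
\[
\zeta_n=2^{-n(1+H)}\int_{-2^n}^0|N_s|\dd s,\qquad n\ge0,
\]
is stationary. Since $\zeta_{n+1}\ge2^{-(1+H)}\zeta_n$, Lemma~\ref{A2} applies to $W_n=-\log(1+\zeta_n)$ and gives $\log(1+\zeta_n)=o(n)$ a.s. Hence, almost surely, $\int_{-T}^0|N_s|\dd s\le T^{2+H}$ for all large $T$, and Theorem~\ref{path}(b) holds.
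\end{proof}

Let $Z$ be a symmetric $\alpha$-stable L\'evy process, $\alpha\in(0,2]$. Let $H\in(0,1)$ and assume that $d=H-1/\alpha\ne0$. The linear fractional stable motion is a measurable version of
\begin{equation}\label{lfsm}
N_t=\int_\R f_t(s)\dd Z_s,\qquad f_t(s)=(t-s)_+^d-(-s)_+^d ,
\end{equation}
where $x_+^d=0$ for $x\le0$. It is a self-similar noise with index $H$. The corresponding QOU process was constructed by Maejima and Yamamoto \cite{MY} for $\alpha>1$ and $H>1/\alpha$, and in \cite{BB}, Corollary~4.3, for $\alpha>1$ and all $H$. We can now give the full range.

\begin{corollary}
Let $N$ be given by \eqref{lfsm} and let $\lambda>0$. A QOU process driven by $N$ with parameter $\lambda$ exists if and only if $H>1/\alpha-1$. In that case
\[
X_t=\int_{-\infty}^t\psi(t-s)\dd Z_s,\qquad\psi(t)=t^d-\lambda\int_0^t\e^{-\lambda(t-u)}u^d\dd u,\quad t>0 .
\]
\end{corollary}

\begin{proof}
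For $\alpha>1$ the inequality always holds and the result is \cite{BB}, Corollary~4.3. Let $\alpha\le1$, so that $d<0$. By Samorodnitsky and Taqqu \cite{ST}, Theorem~11.3.2, for $q>\alpha$ we have $\int_0^1|N_t|^q\dd t<\infty$ a.s.\ if and only if
\[
G_q(s)=\Big(\int_0^1|f_t(s)|^q\dd t\Big)^{1/q}
\]
belongs to $L^\alpha(\R)$. If $d\le-1$, then $\alpha<1$ and $G_1=\infty$ on $(0,1)$. Hence $N$ does not have locally integrable paths, and no QOU process exists.

If $d>-1$, choose $q>1$ with $qd>-1$. Then $G_q$ vanishes on $[1,\infty)$, it is $O(1+|s|^d)$ on $(-1,1)$, and it is $O(|s|^{d-1})$ on $(-\infty,-1]$. Since $\alpha d>-1$ and $\alpha(d-1)<-1$, we have $G_q\in L^\alpha(\R)$. The paths are thus integrable on $(0,1)$ and, by stationarity of the increments, locally integrable. By Theorem~\ref{ss},
\[
X_t=\lambda\int_{-\infty}^0\e^{\lambda u}(N_t-N_{t+u})\dd u,
\]
and the integral converges absolutely a.s. For a symmetric stable process, such a pathwise integral may be interchanged with the stochastic integral; see \cite{ST}, Theorem~11.4.1. This gives the kernel $\psi$.
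\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

The first lemma shows that the pathwise integrals used above transform as expected under shifts and scalings. It is applied with $N'=N_{h+\cdot}-N_h$ and, in Section~\ref{sec4}, with $N'_t=2^{-H}N_{2t}$. Single integrals are included as a special case.

\begin{lemma}\label{A1}
Let $N$ be a noise and let $k$ be a continuous function on $[a,b]^2\times\R^2$. Assume that
\[
\Phi(N)=\int_a^b\!\!\int_a^bk(u,v,N_u,N_v)\dd u\dd v
\]
converges absolutely a.s. Then there is a product measurable function $F$ such that $\Phi(N')=F(N')$ a.s.\ for every measurable process $N'$ with the same finite-dimensional distributions as $N$.
\end{lemma}

\begin{proof}
By \cite{BB}, Corollary~A.3, $N$ is continuous in probability. If $k$ is bounded, the integrand is therefore continuous in $L^2$, and $\Phi(N')$ is the $L^2$ limit of Riemann sums. By Fubini's theorem, the $L^2$ errors depend only on the finite-dimensional distributions. Hence one subsequence of Riemann sums converges a.s.\ for every $N'$, and its limit defines $F$. In general, truncate $k$ at $\pm n$ and let $n\to\infty$. The same argument applied to $|k|$ shows that $\Phi(N')$ converges absolutely a.s.
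\end{proof}

The second lemma is a standard consequence of the ergodic theorem; compare Tanny \cite{T}.

\begin{lemma}\label{A2}
Let $(W_n)_{n\ge0}$ be a real stationary sequence with $W_{n+1}-W_n\le c$ a.s.\ for some constant $c$. Then $W_n/n\to0$ a.s.
\end{lemma}

\begin{proof}
The ergodic theorem, applied to the non-negative stationary sequence $c-(W_{n+1}-W_n)$, shows that $W_n/n$ converges a.s.\ in $[-\infty,c]$. By stationarity $W_n/n\to0$ in probability, which identifies the limit.
\end{proof}

\end{document}
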